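\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\swapnumbers

\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}

\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{eg}[equation]{Example}

\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newtheorem{rems}[equation]{Remarks}

\newcommand{\cartprod}{\mathbin{\square}}
\newcommand{\skel}{\mathcal{S}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\dC}{\vec{C}}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cay}{Cay}

\begin{document}

\title[Stability of direct products of digraphs]{Stability and unique factorization of \\ direct products of digraphs}
\author{Claude}
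\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $X$ and $Y$ be finite, connected digraphs, in each of which the out-neighbourhoods of the vertices are nonempty and pairwise distinct. We show that if $X$ and~$Y$ are aperiodic, then they factor uniquely into primes under the direct product, and $\Aut(X \times Y) = \Aut X \times \Aut Y$ unless they have a common factor. Earlier theorems of this kind require a much stronger form of connectivity. We also prove a factorization theorem for every other period. It reduces the question of whether a connected product has unexpected automorphisms to the case where one factor is a directed cycle. When one of the factors is undirected, this reduction requires only that both are twin-free. For example, the product of a Cayley graph on an abelian group of odd order with any digraph has no unexpected automorphisms, provided that the two are connected, twin-free, and coprime.
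\end{abstract}

\maketitle

\section{Introduction} \label{IntroSect}

The \emph{direct product} of digraphs $X$ and~$Y$ is the digraph $X \times Y$ on $V(X) \times V(Y)$ in which
	\[ (x,y) \to (x',y') \quad \iff \quad \text{$x \to x'$ in $X$ and $y \to y'$ in $Y$} . \]
(Our digraphs are finite. They may have loops, but not multiple arcs. A \emph{graph} is a digraph whose arc relation is symmetric, and a digraph is \emph{connected} if its underlying graph is connected.)
The group $\Aut X \times \Aut Y$ acts on $X \times Y$, and the pair $(X,Y)$ is called \emph{stable} if there are no other automorphisms \cite{QXZZ}. When both factors have more than one vertex, stability has two obvious prerequisites. First, $X$ and~$Y$ must be \emph{coprime}: they have no common direct factor with more than one vertex. Second, each must be \emph{twin-free}: a vertex~$v$ is determined by the pair consisting of its out-neighbourhood $N^+(v)$ and its in-neighbourhood $N^-(v)$.

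W.\,D\"orfler \cite{Dorfler} (see \cite[Thm.~8.18]{Handbook}) proved that these conditions suffice for connected, non-bipartite graphs. For bipartite~$Y$, D.\,W.\,Morris \cite[Prop.~5.6]{Morris} gave conditions under which the problem reduces to the case $Y = K_2$, and he settled that case for Cayley graphs on abelian groups of odd order. The reduction has since been studied in \cite{GanLiuXia,QXZ,WangGao,WangQinXia}.

Much less is known about digraphs. G.\,Rao, Y.\,Wang, and B.\,Xia \cite{RaoWangXia}, who treat the case $Y = K_2$, describe the general problem as completely open. Even unique prime factorization, which underlies D\"orfler's theorem, has been missing. The theorems of R.\,McKenzie \cite{McKenzie} and of W.\,Imrich and W.\,Kl\"ockl \cite{ImrichKlockl} assume that any two vertices are joined by a chain in which consecutive vertices have a common out-neighbour (or, dually, a common in-neighbour). This fails for many strongly connected, aperiodic digraphs (see Example~\ref{SimpleEg}). We show that ordinary connectivity is enough, as long as vertices are determined by their out-neighbours and the period is taken into account.

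\begin{defn} \label{MainDefn}
Let $\dC_m$ be the directed cycle with vertex set~$\ZZ_m$ and arcs $i \to i+1$. (So $\dC_1$ is a loop, and $\dC_2 = K_2$.)
	\begin{enumerate} \itemsep=\smallskipamount
	\item A digraph is \emph{out-thin} if the sets $N^+(v)$ are nonempty and pairwise distinct.
	\item An \emph{$m$-layered digraph} is a digraph~$X$ together with a homomorphism to~$\dC_m$. Thus, $V(X)$ is divided into \emph{layers} $X_i$ ($i \in \ZZ_m$), and each arc goes from some~$X_i$ to~$X_{i+1}$. The \emph{rotation} $X[s]$ is the same digraph, with layers $X[s]_i = X_{i+s}$.
	\item A \emph{layered isomorphism} $X \to Y$ is an isomorphism that maps each $X_i$ to~$Y_i$. We write $X \simeq Y$ if there is one. The group of layered automorphisms of~$X$ is $\Aut_0 X$.
	\item The \emph{period} of a connected digraph without sinks is the largest~$m$ for which it can be $m$-layered. We let $\DD_m$ be the class of $m$-layered digraphs that are connected, out-thin, and of period~$m$.
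	\item The \emph{layered product} $X \otimes Y$ of two $m$-layered digraphs is the induced subdigraph of $X \times Y$ whose layers are the sets $X_i \times Y_i$. We call $X$ and~$Y$ \emph{layered factors} of this product. The identity element~$\dC_m$ is called \emph{trivial}. A nontrivial member of~$\DD_m$ is \emph{prime} if it is not a layered product of two nontrivial factors.
	\end{enumerate}
\end{defn}

For $m = 1$, the layers can be ignored, and $\otimes$ is the direct product. The period of a strongly connected digraph is the greatest common divisor of the lengths of its directed cycles. A connected graph with an edge has period~$2$ if it is bipartite, and period~$1$ otherwise, and it is out-thin if and only if it is twin-free.

\begin{thm} \label{Factorization}
Let $X \in \DD_m$.
	\begin{enumerate} \itemsep=\smallskipamount
	\item \label{Factorization-unique}
	We have $X \simeq P_1^{\otimes n_1} \otimes \cdots \otimes P_r^{\otimes n_r}$, where $n_j \ge 1$, each $P_j$ is prime, and $P_j \not\simeq P_k$ for $j \neq k$. The factorization is unique, up to order and layered isomorphism.
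	\item \label{Factorization-Aut0}
	$\Aut_0 X = \bigl( (\Aut_0 P_1) \wr S_{n_1} \bigr) \times \cdots \times \bigl( (\Aut_0 P_r) \wr S_{n_r} \bigr)$.
	\item \label{Factorization-rotate}
	$\Aut X / \Aut_0 X$ is isomorphic to the group of all $s \in \ZZ_m$, such that $P \mapsto P[s]$ preserves the multiset of prime factors of~$X$.
	\end{enumerate}
\end{thm}

The same ideas give a necessary and sufficient condition for stability. Note that case~(b) allows sources, sinks, and vertices with equal out-neighbourhoods.

\begin{thm} \label{Stability}
Let $X$ and $Y$ be connected digraphs with more than one vertex, such that either:
	\begin{enumerate} \itemsep=\smallskipamount
	\item[(a)] both are out-thin, and $a$ and~$b$ are their periods, or
	\item[(b)] both are twin-free, at least one is a graph, and $a$ and~$b$ are the periods of their underlying graphs.
	\end{enumerate}
Assume $\gcd(a,b) = 1$, and layer $X \times \dC_b$ and $\dC_a \times Y$ by\/ $\ZZ_a \times \ZZ_b = \ZZ_{ab}$. Then $\Aut(X \times Y) = \Aut X \times \Aut Y$ if and only if
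	\begin{enumerate} \itemsep=\smallskipamount
	\item \label{Stability-cycle}
	the pairs $(X, \dC_b)$ and $(\dC_a, Y)$ are stable, and
	\item \label{Stability-coprime}
	$X \times \dC_b$ and $\dC_a \times Y$ have no nontrivial layered factor in common.
	\end{enumerate}
In particular, if $a = b = 1$, then $(X,Y)$ is stable if and only if $X$ and~$Y$ are coprime.
\end{thm}

\begin{rems} \leavevmode
	\begin{enumerate} \itemsep=\smallskipamount
	\item The assumption $\gcd(a,b) = 1$ says exactly that $X \times Y$ is connected. If it fails in case~(a), then Theorem~\ref{Factorization} still applies to each component (see Corollary~\ref{Closed}).
	\item In case~(a), Corollary~\ref{Index} gives the exact index of $\Aut X \times \Aut Y$ in $\Aut(X \times Y)$.
	\item We do not classify the stable pairs $(X,\dC_b)$. For $b = 2$, that is the well-known problem on canonical double covers.
	\end{enumerate}
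\end{rems}

\begin{eg} \label{deBruijnEg}
In case~(a), ``out-thin'' cannot be weakened to ``twin-free.'' Let $B_q$ be the de~Bruijn digraph on $\{1,\ldots,q\}^2$, with arcs $(x,y) \to (y,z)$. It is twin-free, strongly connected, and of period~$1$, and $\Aut B_q = S_q$. The orders of $B_2$ and~$B_3$ are relatively prime, but $B_2 \times B_3 \cong B_6$, so this pair is not stable. Unique factorization also fails in this generality (see Example~\ref{NonuniqueEg}).
\end{eg}

As an application, we replace the arithmetic and symmetry assumptions of \cite[Cor.~1.5]{Morris} with a condition that is necessary, and we allow directed factors.

\begin{cor} \label{Cayley}
Let $X$ be a twin-free, connected Cayley digraph on a finite abelian group~$G$, and let $Y$ be a connected digraph, both with more than one vertex. Assume that either:
	\begin{enumerate} \itemsep=\smallskipamount
	\item \label{Cayley-graph}
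	$X$ is a graph, $|G|$ is odd, and $Y$ is twin-free, or
	\item \label{Cayley-digraph}
	$X$ has period~$1$, $Y$ is out-thin, and the period of~$Y$ is relatively prime to~$|G|$.
	\end{enumerate}
Then $\Aut(X \times Y) = \Aut X \times \Aut Y$ if and only if $X$ and~$Y$ are coprime.
\end{cor}

\begin{rem} \label{UndirectedRem}
X.\,Wang, Y.-L.\,Qin, and B.\,Xia \cite[Conj.~1.3]{WangQinXia} conjectured that if $X$ and~$Y$ are coprime, connected, twin-free, loopless graphs, and only $Y$ is bipartite, then $(X,Y)$ is stable if and only if $(X,K_2)$ is stable. X.\,Wang and X.\,Gao \cite{WangGao} proved this when no prime factor of~$X$ has a loop. Corollary~\ref{Undirected} identifies the missing condition, and Example~\ref{Counterexample} shows that the conjecture is false.

For bipartite graphs, the layered product is the fibre product over~$K_2$. Factorizations of bipartite graphs were studied by R.\,Hammack and O.\,Puffenberger \cite{HammackPuffenberger}, and a very recent preprint of X.\,Wang \cite{Wang} is devoted to their fibre factorizations and the automorphisms of their direct products. We have not seen the full text of that preprint, and we claim no priority for the special cases of our results in which every factor is undirected.
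\end{rem}

The remaining sections are as follows:
	\begin{enumerate} \itemsep=\smallskipamount
	\item[\S\ref{LemmaSect}.] A skeleton lemma
	\item[\S\ref{CommentsSect}.] Comments on the hypotheses (optional)
	\item[\S\ref{PfSect}.] Proofs of the main theorems
	\item[\S\ref{ApplSect}.] Applications (proof of Corollary~\ref{Cayley})
	\end{enumerate}

\section{A skeleton lemma} \label{LemmaSect}

In the \emph{Cartesian product} $\Gamma \cartprod \Gamma'$ of two simple graphs, two vertices are adjacent if they agree in one coordinate and are adjacent in the other. Distance in this product is the sum of the distances in the factors.

It is a standard strategy to turn a direct product into a Cartesian product by passing to a ``Cartesian skeleton'' \cite{FeigenbaumSchaffer,HammackImrich}, and a version for digraphs appears in \cite[\S2]{RaoWangXia}. Those skeletons only join vertices that have a common neighbour. The new ingredient here is a construction that can be iterated, until the components of the skeleton are as large as the period allows.

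\begin{lem} \label{Skeleton}
To each out-thin digraph~$X$, one can associate a simple graph $\skel X$ on $V(X)$, such that:
	\begin{enumerate} \itemsep=\smallskipamount
	\item \label{Skeleton-natural}
	every isomorphism $X \to Y$ is an isomorphism $\skel X \to \skel Y$,
	\item \label{Skeleton-union}
	$\skel X$ is the disjoint union of the graphs $\skel Z$, where $Z$ ranges over the components of~$X$,
	\item \label{Skeleton-product}
	$\skel(X \times Y) = \skel X \cartprod \skel Y$, and
	\item \label{Skeleton-layers}
	if $X \in \DD_m$, then the vertex sets of the components of $\skel X$ are the layers of~$X$.
	\end{enumerate}
\end{lem}

Part~\eqref{Skeleton-product} makes sense, because the formula $N^+(x,y) = N^+(x) \times N^+(y)$ shows that $X \times Y$ is out-thin. Each step of the construction uses the following device.

\begin{defn}
Order the additive group $\ZZ \times \RR$ lexicographically, and adjoin a largest element~$\infty$ (which is absorbing under addition). A \emph{gauge} on a finite set~$V$ is a symmetric function $\rho \colon V \times V \to (\ZZ \times \RR) \cup \{\infty\}$, such that $\rho(v,v) = 0$, and $\rho(u,v) > 0$ for $u \neq v$. (No triangle inequality is assumed.) A \emph{shortcut} for $u,v$ is an element $w \notin \{u,v\}$, such that
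	\[ \rho(u,w) + \rho(w,v) \le \rho(u,v) . \]
Let $\Gamma(\rho)$ be the simple graph on~$V$ in which distinct $u$ and~$v$ are adjacent if $\rho(u,v) < \infty$ and there is no shortcut for $u,v$.
\end{defn}

\begin{lem} \label{Gauge}
Let $\rho$ and $\sigma$ be gauges on $V$ and~$W$.
	\begin{enumerate} \itemsep=\smallskipamount
	\item \label{Gauge-conn}
	If $\rho(u,v) < \infty$, then $u$ and~$v$ are in the same component of\/ $\Gamma(\rho)$.
	\item \label{Gauge-product}
	Define a gauge on $V \times W$ by $(\rho \oplus \sigma) \bigl( (u,x), (v,y) \bigr) = \rho(u,v) + \sigma(x,y)$. Then $\Gamma(\rho \oplus \sigma) = \Gamma(\rho) \cartprod \Gamma(\sigma)$.
	\end{enumerate}
\end{lem}

\begin{proof}
\eqref{Gauge-conn} Take a counterexample with $\rho(u,v)$ minimal. There must be a shortcut~$w$. Since $\rho(u,w)$ and $\rho(w,v)$ are positive, both are less than $\rho(u,v)$. So $u$ and~$v$ are both in the component of~$w$, a contradiction.

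\eqref{Gauge-product} If $u \neq v$ and $x \neq y$, then $(u,y)$ is a shortcut for $(u,x), (v,y)$. By symmetry, it remains to consider a pair $(u,x),(v,x)$ with $u \neq v$ and $\rho(u,v) < \infty$. If $w$ is a shortcut for $u,v$, then $(w,x)$ is a shortcut for this pair. Conversely, if $(w,z)$ is a shortcut for this pair, then
	\[ \rho(u,w) + \rho(w,v) + 2 \sigma(x,z) \le \rho(u,v) . \]
If $w \in \{u,v\}$, this forces $z = x$, so $(w,z)$ is a member of the pair, which is not allowed. Hence, $w$ is a shortcut for $u,v$.
\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{Skeleton}]
We define graphs $\skel_k X$ on $V(X)$ recursively, starting with the edgeless graph $\skel_0 X$. Let $d_k$ be the distance in $\skel_k X$ (which is $\infty$ between different components), and put
	\[ \delta_k(u,v) = \min \{\, d_k(u',v') \mid u' \in N^+(u), \ v' \in N^+(v) \,\} . \]
If this is $\infty$, let $\rho_k(u,v) = \infty$. Otherwise, let $\mu_k(u,v)$ be the number of pairs $(u',v')$ that attain the minimum, and let
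	\begin{equation} \label{rho}
	\rho_k(u,v) = \left( \delta_k(u,v), \ \log \frac{|N^+(u)| \cdot |N^+(v)|}{\mu_k(u,v)^2} \right) .
	\end{equation}
This is a gauge. Indeed, it is positive if $\delta_k(u,v) > 0$. If $\delta_k(u,v) = 0$, then $\mu_k(u,v) = |N^+(u) \cap N^+(v)|$, so the logarithm is nonnegative, and it vanishes exactly when $N^+(u) = N^+(v)$, that is, when $u = v$. We may therefore define
	\[ \skel_{k+1} X = \Gamma(\rho_k) . \]
Let $\skel X$ be the graph whose edge set is the union of the edge sets of all the $\skel_k X$.

It suffices to prove \eqref{Skeleton-natural}, \eqref{Skeleton-union}, and~\eqref{Skeleton-product} for each $\skel_k$, and we use induction on~$k$. Part~\eqref{Skeleton-natural} is clear. For \eqref{Skeleton-union}, the induction hypothesis shows that $\rho_k$ is infinite between different components of~$X$, and that it restricts to the corresponding gauge on each component. For~\eqref{Skeleton-product}, the induction hypothesis shows that the function $d_k$ of $X \times Y$ is the sum of those of $X$ and~$Y$. Since out-neighbourhoods in $X \times Y$ are products, the functions $\delta_k$ add, and (where they are finite) the functions $\mu_k$ multiply. So the gauges~$\rho_k$ add, and Lemma~\ref{Gauge}\eqref{Gauge-product} applies.

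We now prove~\eqref{Skeleton-layers}. Write $u \sim_k v$ if $u$ and~$v$ are in the same component of $\skel_k X$. By Lemma~\ref{Gauge}\eqref{Gauge-conn}, the equivalence relation $\sim_{k+1}$ is generated by the pairs $(u,v)$ that have out-neighbours $u' \sim_k v'$. Since $\sim_0$ is equality, induction shows that $\sim_k$ is contained in $\sim_{k+1}$, and that each class of $\sim_k$ lies in a single layer. Hence, the sequence stabilizes at a relation~$\sim$, whose classes are the components of $\skel X$, and which satisfies
	\[ u \to u', \quad v \to v', \quad u' \sim v' \qquad \Longrightarrow \qquad u \sim v . \]
Consider the quotient digraph $X/{\sim}$, which has an arc from one class to another whenever $X$ does. The displayed implication says that all of its in-degrees are at most~$1$. All of its out-degrees are at least~$1$, because $X$ has no sinks. By counting arcs, we see that all of these degrees are equal to~$1$. Being connected, $X/{\sim}$ is a directed cycle, and its length is at most the period~$m$. On the other hand, each of the $m$~layers is a nonempty union of classes. So each layer is a single class.
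\end{proof}

The first part of the following consequence is classical for strongly connected digraphs \cite{McAndrew}.

\begin{cor} \label{Closed} \leavevmode
	\begin{enumerate} \itemsep=\smallskipamount
	\item \label{Closed-components}
	If $X \in \DD_a$, $Y \in \DD_b$, and $m = \operatorname{lcm}(a,b)$, then $X \times Y$ has $\gcd(a,b)$ components. Each belongs to~$\DD_m$, with layers of the form $X_{i+k} \times Y_{j+k}$ \textup($k \in \ZZ_m$\textup).
	\item \label{Closed-factors}
	For $m$-layered digraphs $A$ and~$B$, we have $A \otimes B \in \DD_m$ if and only if $A,B \in \DD_m$.
	\item \label{Closed-two}
	Every layer of a nontrivial member of~$\DD_m$ has at least two vertices.
	\end{enumerate}
\end{cor}

\begin{proof}
\eqref{Closed-components} By Lemma~\ref{Skeleton}, the sets $X_i \times Y_j$ are the components of $\skel(X \times Y)$, so they are the layers of the components of $X \times Y$ (when each component is layered according to its period). The layer that follows $X_i \times Y_j$ is $X_{i+1} \times Y_{j+1}$.

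\eqref{Closed-factors} One direction follows from~\eqref{Closed-components}. Conversely, if $A \otimes B \in \DD_m$, then all layers are nonempty, so the projection to~$A$ is a surjective homomorphism. Hence, $A$ is connected, has no sinks, and has period at most~$m$ (so exactly~$m$). If $N^+(u) = N^+(v)$ in~$A$, then $u$ and~$v$ are in the same layer~$A_i$, and $N^+(u,w) = N^+(v,w)$ for $w \in B_i$, so $u = v$. The same applies to~$B$.

\eqref{Closed-two} If $|X_{i+1}| = 1$, then $|X_i| = 1$, because $X$ is out-thin. So if one layer is a singleton, then they all are.
\end{proof}

\section{Comments on the hypotheses} \label{CommentsSect}

Nothing in this section is needed later.

\begin{eg} \label{SimpleEg}
Let $\{s,t\}$ generate a nonabelian finite simple group~$G$, with $s^{-1} t$ of order greater than~$2$, and let $X$ be the Cayley digraph with arcs $g \to sg$ and $g \to tg$. Then $X$ is out-thin and strongly connected. It has period~$1$, because $G$ has no nontrivial cyclic quotient. So $X \in \DD_1$. However, a chain of vertices in which consecutive terms have a common out-neighbour stays in one coset of $\langle s^{-1} t \rangle$, and similarly for in-neighbours. Hence, neither $X$ nor any product with $X$ as a factor satisfies the connectivity hypotheses of \cite{ImrichKlockl,McKenzie}.
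\end{eg}

\begin{rem}
An enlargement of the class of digraphs known to factor uniquely was announced in a talk by R.\,Hammack \cite{HammackTalk}. We do not know of a published statement of that result.
\end{rem}

\begin{eg} \label{NonuniqueEg}
A twin-free, strongly connected digraph of period~$1$ need not factor uniquely. To see this, we adapt the familiar disconnected example of T.\,Nakayama and J.\,Hashimoto \cite{NakayamaHashimoto}.

For a twin-free, $2$-layered graph~$M$ with no isolated vertices, let $L(M)$ be the digraph on $M_0 \times M_1$ in which $(u,v) \to (u',v')$ if and only if $u$ is adjacent to~$v'$. It is twin-free, has loops, and has a directed walk of length~$2$ from each vertex to each vertex, even if $M$ is disconnected. Also, $L(M \otimes M') \cong L(M) \times L(M')$.

For a polynomial $f = \sum_{k \in K} t^k$, let $L_f = L(M)$, where $M$ is the disjoint union of the layered powers $C_6^{\otimes k}$ ($k \in K$) of the undirected hexagon. Then $L_f$ has $f(3)^2$ vertices, its out-degrees are the numbers $2^k f(3)$ ($k \in K$), and
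	\[ L_{1+t} \times L_{1+t^2+t^4} \cong L_{1+t+t^2} \times L_{1+t^3} . \]
In any factorization of $L_{1+t}$ into indecomposable digraphs, some factor~$P$ has two different out-degrees. Their ratio must be~$2$, so $P$ is not a factor of $L_{1+t^3}$. The order of~$P$ divides~$4^2$, so $P$ is not a factor of $L_{1+t+t^2}$, which has order~$13^2$. Thus, the two sides lead to different factorizations.
\end{eg}

\begin{rem} \label{Markov}
Theorem~\ref{Factorization} also holds for Markov chains. Suppose the arcs carry positive weights $w(u,v)$, with $\sum_v w(u,v) = 1$. Weights multiply in products, isomorphisms must preserve them, and ``out-thin'' now means only that the probability vectors $w(u, \cdot)$ are distinct. Two changes are needed in the proof.
	\begin{enumerate} \itemsep=\smallskipamount
	\item In~\eqref{rho}, let $\mu_k(u,v)$ be the sum of $w(u,u') \, w(v,v')$ over the minimizing pairs, and replace the numerator with $\mu_k(u,u) \, \mu_k(v,v)$. The Cauchy--Schwarz inequality shows that this is a gauge.
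	\item In the proof of Proposition~\ref{Refine} below, use weight functions instead of indicator functions. The four factorizations then hold up to positive constants. If a Kronecker product of two nonnegative matrices has constant, positive row sums, then so does each factor. Hence, each $\chi_j$ can be rescaled to have row sums~$1$, and then the factorizations are exact.
	\end{enumerate}
In particular, an irreducible, aperiodic stochastic matrix with distinct rows is a Kronecker product of indecomposable stochastic matrices in only one way, up to reordering the factors and relabelling the states.
\end{rem}

\section{Proofs of the main theorems} \label{PfSect}

We use the following form of the Sabidussi--Vizing theorem.

\begin{thm}[{\cite[Thms.~6.6 and~6.8]{Handbook}}] \label{SabidussiVizing}
Every connected simple graph is a Cartesian product of graphs that are prime with respect to~$\cartprod$. Every isomorphism between two connected products of such primes acts coordinatewise: it is given by a bijection between the two lists of factors, together with an isomorphism between each pair of corresponding factors.
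\end{thm}

\begin{defn}
A \emph{refinement} of a layered isomorphism $\varphi \colon A \otimes B \to C \otimes D$ consists of layered digraphs $W^1,\ldots,W^4$ and layered isomorphisms
	\[ A \simeq W^1 \otimes W^2, \quad B \simeq W^3 \otimes W^4, \quad C \simeq W^1 \otimes W^3, \quad D \simeq W^2 \otimes W^4 , \]
under which $\varphi$ becomes the map
	\begin{equation} \label{shuffle}
	\bigl( (w_1,w_2), (w_3,w_4) \bigr) \mapsto \bigl( (w_1,w_3), (w_2,w_4) \bigr) .
	\end{equation}
\end{defn}

The following is a layered version of the ``strict refinement property'' (cf.\ \cite{McKenzie}).

\begin{prop} \label{Refine}
If $A,B,C,D \in \DD_m$, then every layered isomorphism $\varphi \colon A \otimes B \to C \otimes D$ has a refinement, with $W^1,\ldots,W^4 \in \DD_m$.
\end{prop}

\begin{proof}
Regard each layer of $A$, $B$, $C$, and~$D$ as a connected simple graph, by using the edges of the skeleton. Since $A \otimes B$ and $C \otimes D$ are components of $A \times B$ and $C \times D$, Lemma~\ref{Skeleton} shows that $\varphi$ restricts to an isomorphism $A_i \cartprod B_i \to C_i \cartprod D_i$ for each~$i$. Apply Theorem~\ref{SabidussiVizing}, and sort the Cartesian prime factors of $A_i$ and~$B_i$ according to whether they are sent to $C_i$ or to~$D_i$. This yields sets $W^1_i, \ldots, W^4_i$ and identifications
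	\[ A_i = W^1_i \times W^2_i, \quad B_i = W^3_i \times W^4_i, \quad C_i = W^1_i \times W^3_i, \quad D_i = W^2_i \times W^4_i , \]
under which $\varphi$ is given by~\eqref{shuffle}.

It remains to define the arcs of each~$W^j$. Fix~$i$, and let $e_j$ range over $W^j_i \times W^j_{i+1}$. The indicator function of the set of arcs from $A_i$ to~$A_{i+1}$ can be written as $\chi_A(e_1,e_2)$, and similarly for $B$, $C$, and~$D$. Since $\varphi$ is an isomorphism,
	\begin{equation} \label{chi}
	\chi_A(e_1,e_2) \, \chi_B(e_3,e_4) = \chi_C(e_1,e_3) \, \chi_D(e_2,e_4) .
	\end{equation}
There are no sinks, so both sides are~$1$ at some point $(e_1^*,e_2^*,e_3^*,e_4^*)$. Put
	\[ \chi_1 = \chi_C(\,\cdot\,, e_3^*), \quad \chi_2 = \chi_D(\,\cdot\,, e_4^*), \quad \chi_3 = \chi_C(e_1^*, \,\cdot\,), \quad \chi_4 = \chi_D(e_2^*, \,\cdot\,) , \]
so $\chi_j(e_j^*) = 1$. Setting $(e_3,e_4) = (e_3^*,e_4^*)$ in~\eqref{chi} gives $\chi_A = \chi_1 \chi_2$, and setting $(e_1,e_2) = (e_1^*,e_2^*)$ gives $\chi_B = \chi_3 \chi_4$. Thus, the left side of~\eqref{chi} is $\chi_1 \chi_2 \chi_3 \chi_4$. Now setting $(e_2,e_4) = (e_2^*,e_4^*)$ gives $\chi_C = \chi_1 \chi_3$, and similarly $\chi_D = \chi_2 \chi_4$. So we obtain a refinement by letting $\chi_j$ be the indicator function of the arcs from $W^j_i$ to~$W^j_{i+1}$. Each $W^j$ is in~$\DD_m$, by Corollary~\ref{Closed}\eqref{Closed-factors}.
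\end{proof}

\begin{cor} \label{Coordinatewise}
Let $\varphi \colon P_1 \otimes \cdots \otimes P_r \to Q_1 \otimes \cdots \otimes Q_s$ be a layered isomorphism between products of primes of~$\DD_m$. Then $r = s$, and there are a permutation~$\pi$ and layered isomorphisms $\varphi_j \colon P_j \to Q_{\pi(j)}$, such that coordinate $\pi(j)$ of $\varphi(v_1,\ldots,v_r)$ is $\varphi_j(v_j)$, for each~$j$. Furthermore, $\pi$ and the $\varphi_j$ are unique.
\end{cor}

\begin{proof}
Uniqueness, and the case $r = 0$, follow from Corollary~\ref{Closed}\eqref{Closed-two}. By induction on~$r$, it suffices to prove that if $P$ is prime, then every layered isomorphism $\varphi \colon P \otimes B \to Q_1 \otimes \cdots \otimes Q_s$ is the product of layered isomorphisms $P \to Q_k$ and $B \to \bigotimes_{\ell \neq k} Q_\ell$, for some~$k$.

We use induction on~$s$. Take a refinement, with $A = P$, $C = Q_1$, and $D = Q_2 \otimes \cdots \otimes Q_s$. If $W^1$ is nontrivial, then $W^2$ and~$W^3$ are trivial (because $P$ and~$Q_1$ are prime), so we may take $k = 1$. If $W^1$ is trivial, then we may identify $W^2$ with~$P$, and $B$ with $Q_1 \otimes W^4$. Then $\varphi \bigl( p, (q,w) \bigr) = \bigl( q, \psi(p,w) \bigr)$ for a layered isomorphism $\psi \colon P \otimes W^4 \to D$, and the induction hypothesis applies to~$\psi$.
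\end{proof}

\begin{rem} \label{Rotates}
If $\varphi$ is an automorphism of a connected, $m$-layered digraph~$X$, then the difference between the layers of $\varphi(v)$ and~$v$ does not change along an arc, so it is a constant $s \in \ZZ_m$. Thus, $\varphi$ is a layered isomorphism $X \to X[s]$. The map $\varphi \mapsto s$ is a homomorphism with kernel $\Aut_0 X$ and image
	\[ R(X) = \{\, s \in \ZZ_m \mid X[s] \simeq X \,\} . \]
\end{rem}

\begin{proof}[\bf Proof of Theorem~\ref{Factorization}]
A prime factorization exists, by Corollary~\ref{Closed} and induction on~$|X_0|$. Its uniqueness and part~\eqref{Factorization-Aut0} are immediate from Corollary~\ref{Coordinatewise}. The prime factors of $X[s]$ are the rotations $P[s]$ of the prime factors of~$X$, so \eqref{Factorization-rotate} follows from \eqref{Factorization-unique} and Remark~\ref{Rotates}.
\end{proof}

For case~(b) of Theorem~\ref{Stability}, we need refinements when $B$ and~$D$ are not out-thin. We obtain them by encoding these digraphs as graphs.

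\begin{prop} \label{RefineGraph}
Let $m \in \{1,2\}$, and let $A,C \in \DD_m$ be graphs. Let $B$ and~$D$ be twin-free, connected, $m$-layered digraphs with more than one vertex, whose underlying graphs have period~$m$. Then every layered isomorphism $\varphi \colon A \otimes B \to C \otimes D$ has a refinement.
\end{prop}

\begin{proof}
Let $\Delta = \{0,1,3\} \subset \ZZ_7$. For an $m$-layered digraph~$Z$, let $\widehat Z$ be the graph on $V(Z) \times \ZZ_7$ that has an edge joining $(u,k)$ and $(v,\ell)$ whenever $u \to v$ and $\ell - k \in \Delta$. Since $m \le 2$, it is $m$-layered by its first coordinate. We call the second coordinate the \emph{level}.

We claim that $\widehat B \in \DD_m$. Each level is a copy of the underlying graph of~$B$, and consecutive levels are joined by edges, so $\widehat B$ is connected and has period~$m$. The neighbourhood of $(v,k)$ is
	\[ \bigl( N^+(v) \times (k + \Delta) \bigr) \cup \bigl( N^-(v) \times (k - \Delta) \bigr) . \]
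The set of levels that it meets is $k + \Delta$, or $k - \Delta$, or the five-element set $k + (\Delta \cup -\Delta)$. These $21$ subsets of~$\ZZ_7$ are distinct, because $7$ is prime and $-\Delta$ is not a translate of~$\Delta$. So the neighbourhood determines~$k$. Its parts at levels $k+1$ and $k-1$ then determine $N^+(v)$ and $N^-(v)$, and hence~$v$. This proves the claim. Similarly, $\widehat D \in \DD_m$.

Since $A$ and~$C$ are graphs, we have $\widehat{A \otimes B} = A \otimes \widehat B$ and $\widehat{C \otimes D} = C \otimes \widehat D$. So $\varphi$ induces a layered isomorphism $A \otimes \widehat B \to C \otimes \widehat D$ that preserves levels. Proposition~\ref{Refine} provides a refinement
	\[ A \simeq W^1 \otimes W^2, \quad \widehat B \simeq W^3 \otimes U, \quad C \simeq W^1 \otimes W^3, \quad \widehat D \simeq W^2 \otimes U . \]
The level of a vertex $(w_1,w_2,w_3,u)$ is a function of $(w_3,u)$, and is also a function of $(w_2,u)$, so it depends only on~$u$. Let $W^4_i$ be the set of elements of~$U_i$ that have level~$0$. Restricting to level~$0$ gives identifications $B_i = W^3_i \times W^4_i$ and $D_i = W^2_i \times W^4_i$, under which $\varphi$ is given by~\eqref{shuffle}.

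To define the arcs of~$W^4$, fix~$i$ and consider~\eqref{chi}. We already know that $\chi_A = \chi_1 \chi_2$ and $\chi_C = \chi_1 \chi_3$, where none of $\chi_1,\chi_2,\chi_3$ is identically~$0$. Therefore
	\[ \chi_2(e_2) \, \chi_B(e_3,e_4) = \chi_3(e_3) \, \chi_D(e_2,e_4) . \]
Choose $e_2^*$ with $\chi_2(e_2^*) = 1$, and let $\chi_4 = \chi_D(e_2^*, \,\cdot\,)$. Then $\chi_B = \chi_3 \chi_4$. Substituting this, and choosing $e_3$ with $\chi_3(e_3) = 1$, gives $\chi_D = \chi_2 \chi_4$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{Stability}]
Let $m = ab$, $X' = X \times \dC_b$, and $Y' = \dC_a \times Y$. We identify $X \times Y$ with $X' \otimes Y'$, by sending $(x,y) \in X_i \times Y_j$ to $\bigl( (x,j), (i,y) \bigr)$. The rotations of $\dC_b$ and~$\dC_a$ show that
	\begin{equation} \label{invariant}
	\text{$X'[t] \simeq X'$ for $t \in \{0\} \times \ZZ_b$, \quad and \quad $Y'[t] \simeq Y'$ for $t \in \ZZ_a \times \{0\}$.}
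	\end{equation}

In case~(a), Corollary~\ref{Closed} shows that $X'$, $Y'$, and $X \times Y$ are in~$\DD_m$. In case~(b), we may assume, by symmetry, that $X$ is a graph. Then $X'$ is a graph in~$\DD_m$, and $Y'$ is twin-free. Forming the product with a graph commutes with passing to the underlying graph, and a product of two connected graphs with edges is connected unless both are bipartite \cite[Thm.~5.9]{Handbook}. So $Y'$ and $X \times Y$ are connected, and the underlying graph of~$Y'$ has period~$m$.

($\Rightarrow$) Let $\psi \in \Aut X'$. By Remark~\ref{Rotates}, after composing with a rotation of~$\dC_b$, we may assume $\psi(x,j) = \bigl( \psi_j(x), j \bigr)$. The map that sends $(x,y)$ to $\bigl( \psi_j(x), y \bigr)$ for $y \in Y_j$ is then an automorphism of $X \times Y$. Since $(X,Y)$ is stable, all of the $\psi_j$ are equal to one automorphism of~$X$. So $(X,\dC_b)$ is stable. The same argument applies to $(\dC_a,Y)$.

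Now suppose $X' \simeq F \otimes E$ and $Y' \simeq F \otimes E'$, with $F$ nontrivial. Since $X' \in \DD_m$, Corollary~\ref{Closed} gives $|F_0| \ge 2$. Interchanging the two copies of~$F$ is an automorphism of $X' \otimes Y'$, for which the $X$-coordinate of the image of $(x,y) \in X_0 \times Y_0$ depends on~$y$. This contradicts stability.

($\Leftarrow$) Let $\varphi \in \Aut(X \times Y)$. By Remark~\ref{Rotates}, it is a layered isomorphism
	\[ X' \otimes Y' \to X'[s] \otimes Y'[s] , \]
where $s = s' + s''$, with $s' \in \ZZ_a \times \{0\}$ and $s'' \in \{0\} \times \ZZ_b$. It has a refinement, by Proposition~\ref{Refine} or Proposition~\ref{RefineGraph}. Now $W^2$ is a layered factor of both $X'$ and $Y'[s]$, so \eqref{invariant} shows that $W^2[-s'']$ is a layered factor of both $X'$ and~$Y'$. Likewise, $W^3[-s']$ is a layered factor of both. By~\eqref{Stability-coprime}, we conclude that $W^2$ and~$W^3$ are trivial. This means $\varphi(v,w) = \bigl( \alpha(v), \beta(w) \bigr)$, for some $\alpha \in \Aut X'$ and $\beta \in \Aut Y'$. By~\eqref{Stability-cycle}, $\alpha$ acts on the $X$-coordinate by an automorphism of~$X$, and $\beta$ acts on the $Y$-coordinate by an automorphism of~$Y$. So $\varphi \in \Aut X \times \Aut Y$.
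\end{proof}

In case~(a), we can also count the unexpected automorphisms. Let $\iota(X,Y)$ be the index of $\Aut X \times \Aut Y$ in $\Aut(X \times Y)$.

\begin{cor} \label{Index}
Let $X \in \DD_a$ and $Y \in \DD_b$, with $\gcd(a,b) = 1$. For each prime $P \in \DD_{ab}$ \textup(up to layered isomorphism\textup), let $x_P$ and~$y_P$ be its multiplicities in $X \times \dC_b$ and $\dC_a \times Y$. Then
	\[ \iota(X,Y) = \iota(X,\dC_b) \cdot \iota(\dC_a,Y) \cdot \prod_P \binom{x_P + y_P}{x_P} . \]
\end{cor}

\begin{proof}
With $X'$ and~$Y'$ as above, Theorem~\ref{Factorization}\eqref{Factorization-Aut0} gives
	\[ |{\Aut_0 (X \times Y)}| = |{\Aut_0 X'}| \cdot |{\Aut_0 Y'}| \cdot \prod_P \binom{x_P + y_P}{x_P} . \]
Every subgroup of $\ZZ_a \times \ZZ_b$ is a product of subgroups of the factors. So \eqref{invariant} gives $R(X') = U \times \ZZ_b$ and $R(Y') = \ZZ_a \times V$, for some $U$ and~$V$. For $s \in \ZZ_a \times \{0\}$, we have $(X' \otimes Y')[s] \simeq X'[s] \otimes Y'$, so unique factorization shows that $s \in R(X \times Y)$ if and only if $s \in R(X')$. Together with the symmetric statement, this gives $R(X \times Y) = U \times V$, which has order $|R(X')| \, |R(Y')| / (ab)$. The formula now follows from Remark~\ref{Rotates}, since $|{\Aut \dC_n}| = n$.
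\end{proof}

\section{Applications} \label{ApplSect}

To apply Theorem~\ref{Stability} with $a = 1$, we compare the layered factors of $X \times \dC_m$ with the direct factors of~$X$.

Let $X \in \DD_1$, and identify $X \times \dC_m$ with a product $P_1 \otimes \cdots \otimes P_r$ of primes. The automorphism $\tau(x,i) = (x,i+1)$ is a layered isomorphism from this product to $P_1[1] \otimes \cdots \otimes P_r[1]$. By Corollary~\ref{Coordinatewise}, it is given by a permutation~$\pi$ and layered isomorphisms $\tau_j \colon P_j \to P_{\pi(j)}[1]$. If $J$ is a $\pi$-invariant set of indices, then $\tau$ induces an automorphism~$\tau_J$ of $P_J = \bigotimes_{j \in J} P_j$. Let $F_J$ be the digraph on layer~$0$ of~$P_J$ in which
	\[ \text{$u \to v$ in $F_J$} \quad \iff \quad \text{$u \to \tau_J(v)$ in $P_J$} . \]

\begin{lem} \label{Descent}
In this notation:
	\begin{enumerate} \itemsep=\smallskipamount
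	\item \label{Descent-factor}
	$F_J$ is a direct factor of~$X$, and $P_J \simeq F_J \times \dC_m$.
	\item \label{Descent-fixed}
	If $\pi(j) = j$, and $P_j$ is a layered factor of an $m$-layered digraph~$Y$, then $X$ and~$Y$ are not coprime.
	\item \label{Descent-transitive}
	If $X$ is vertex-transitive and $(X,\dC_m)$ is stable, then $\pi$ is the identity.
	\end{enumerate}
\end{lem}

\begin{proof}
\eqref{Descent-factor} We have $x \to x'$ in~$X$ if and only if $(x,0) \to \tau(x',0)$, so $X \cong F_J \times F_{K}$, where $K$ is the complement of~$J$. Since $\tau_J^m$ is the identity, the map $(u,i) \mapsto \tau_J^i(u)$ is a well-defined layered isomorphism $F_J \times \dC_m \to P_J$.

\eqref{Descent-fixed} Let $F = F_{\{j\}}$. This is a direct factor of~$X$ with more than one vertex, and $Y \simeq (F \times \dC_m) \otimes E \cong F \times E$, for some~$E$.

\eqref{Descent-transitive} The group $\Aut_0(X \times \dC_m) = \Aut X$ commutes with~$\tau$, and is transitive on layer~$0$. Suppose $\Aut_0 P_j$ is trivial, and let $n$ be the multiplicity of~$P_j$. By Theorem~\ref{Factorization}\eqref{Factorization-Aut0}, the group acts on layer~$0$ of $P_j^{\otimes n}$ only by permuting coordinates, so it fixes each constant tuple. This contradicts transitivity, because that layer has more than one vertex. Hence, for each~$j$, there is a nontrivial layered automorphism~$\alpha$ that changes only coordinate~$j$. But $\alpha = \tau \alpha \tau^{-1}$ changes only coordinate~$\pi(j)$. So $\pi(j) = j$.
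\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{Cayley}]
If $X$ and~$Y$ are not coprime, then interchanging the two copies of a common factor shows that the pair is not stable. So assume they are coprime.

Write $X = \Cay(G;S)$, with arcs $g \to g + s$ for $s \in S$. Since $S$ and $-S$ are invariant under the same translations, the twin-free digraph~$X$ is out-thin. It has period~$1$ (in case~\eqref{Cayley-graph}, because $X$ has a closed walk of odd length~$|G|$). So Theorem~\ref{Stability} applies, with $a = 1$ and $\gcd \bigl( b, |G| \bigr) = 1$.

We show that $(X,\dC_b)$ is stable by the argument of Morris \cite[Lem.~2.2 and \S4]{Morris}. Let $T$ be a subset of a finite abelian group~$H$, and let $p$ be a prime, such that multiplication by~$p$ is injective on~$T$. The adjacency matrix of $\Cay(H;T)$ is a sum of commuting permutation matrices, so its $p$th power is congruent, modulo~$p$, to the adjacency matrix of $\Cay(H;pT)$. Hence, every automorphism of $\Cay(H;T)$ is an automorphism of $\Cay(H;pT)$.

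Choose a positive multiple~$k$ of~$b$ with $k \equiv 1 \pmod{|G|}$, and apply this to the prime factors of~$k$ in turn, starting with
	\[ X \times \dC_b = \Cay \bigl( G \times \ZZ_b ; S \times \{1\} \bigr) . \]
We find that every automorphism~$\psi$ of this digraph is an automorphism of $\Cay \bigl( G \times \ZZ_b ; S \times \{0\} \bigr)$. After composing with a rotation of~$\dC_b$, we therefore have $\psi(g,j) = \bigl( \psi_j(g), j \bigr)$, with $\psi_j \in \Aut X$. Then
	\[ N^+ \bigl( \psi_j(g) \bigr) = \psi_{j+1} \bigl( N^+(g) \bigr) = N^+ \bigl( \psi_{j+1}(g) \bigr) , \]
so $\psi_j = \psi_{j+1}$ for all~$j$. This verifies condition~\eqref{Stability-cycle} of Theorem~\ref{Stability}.

If condition~\eqref{Stability-coprime} failed, then some prime factor of $X \times \dC_b$ would be a layered factor of~$Y$. Parts \eqref{Descent-fixed} and~\eqref{Descent-transitive} of Lemma~\ref{Descent} rule this out.
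\end{proof}

Without vertex-transitivity, $\pi$ can be nontrivial. For graphs, we can say exactly how this happens. If $M \in \DD_2$ is a graph, let $H(M)$ be the graph on $M_0 \times M_1$ in which
	\[ \text{$(u,v)$ is adjacent to $(u',v')$} \quad \iff \quad \text{$uv'$ and $u'v$ are edges of~$M$} . \]
(When $M$ is the canonical double cover of a graph, this construction, and the resulting unexpected automorphism of $H(M) \times M$, appear in \cite[\S5]{WangGao}.) Sending $\bigl( (u,v), 0 \bigr)$ to $(u,v)$, and $\bigl( (u,v), 1 \bigr)$ to $(v,u)$, shows that
	\begin{equation} \label{split}
	H(M) \times K_2 \simeq M \otimes M[1] .
	\end{equation}
The following answers a question of Y.-L.\,Qin, B.\,Xia, and S.\,Zhou \cite[Question~19]{QXZ}.

\begin{cor} \label{Undirected}
Let $X$ and~$Y$ be coprime, twin-free, connected graphs with more than one vertex, such that $Y$ is bipartite and $X$ is not. Then $(X,Y)$ is stable if and only if $(X,K_2)$ is stable and $Y$ has no prime layered factor~$M$ for which $H(M)$ is a direct factor of~$X$.
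\end{cor}

\begin{proof}
By Theorem~\ref{Stability}, it suffices to show that a prime layered factor~$M$ of~$Y$ (which is necessarily a graph) is a layered factor of $X \times K_2$ if and only if $H(M)$ is a direct factor of~$X$. One direction follows from~\eqref{split}. For the other, suppose $M = P_j$. Then $\pi(j) \neq j$, by Lemma~\ref{Descent}\eqref{Descent-fixed}. Since $\tau^2$ is the identity, the set $J = \{j, \pi(j)\}$ is $\pi$-invariant, and $\tau_{\pi(j)} = \tau_j^{-1}$. If we use $\tau_j$ to identify $P_{\pi(j)}$ with $M[1]$, then $\tau_J(u,v) = (v,u)$. So the direct factor $F_J$ of~$X$ is $H(M)$.
\end{proof}

\begin{eg} \label{Counterexample}
Let $M$ be the tree formed from three paths of lengths $1$, $2$, and~$3$ with a common end. It has no nontrivial automorphisms (so it is twin-free), and its layers have sizes $3$ and~$4$. Let $X = K_3 \times H(M)$, a loopless graph with $36$ vertices. By~\eqref{split},
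	\[ X \times K_2 \simeq C_6 \otimes M \otimes M[1] . \]
This is in~$\DD_2$, so $X$ is connected, non-bipartite, and twin-free. The layer sizes of the three factors are $(3,3)$, $(3,4)$, and $(4,3)$. Hence, they are prime (by Corollary~\ref{Closed}\eqref{Closed-two}), and there is no layered isomorphism between two of them. Theorem~\ref{Factorization} gives $\Aut_0(X \times K_2) = \Aut_0 C_6 = \Aut K_3$, so $(X,K_2)$ is stable.

The graphs $X$ and~$M$ are coprime, since their orders are $36$ and~$7$. Nevertheless, $(X,M)$ is not stable, because $M$ is a layered factor of $X \times K_2$. This disproves the conjecture stated in Remark~\ref{UndirectedRem}.
\end{eg}

\end{document}
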